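\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Hh}{\mathbb{H}_{\mathbb{F}}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for the random-supply price model]{A short proof of existence and uniqueness for the random-supply price model}
\author{Claude}
\date{Autonomous unpublished manuscript}

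\begin{abstract}
Gomes, Gutierrez, and Ribeiro proved that a market with finitely many agents, convex costs, and a random supply has a clearing price, and that the equilibrium is unique if the running cost is uniformly convex. We give a short proof of their theorem that uses no stochastic calculus and no weak topology. Each trading strategy is optimal at exactly one price, and these prices agree when the total cost is minimal. The only tools are dominated convergence and the projection and Riesz theorems in Hilbert space. The proof needs weaker growth conditions, which admit the linear-quadratic model. It holds for any filtration, and it gives uniqueness of the price without uniform convexity.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFG) describe large populations of rational agents who interact through aggregate quantities. In a market, that quantity is the price. A typical example is an electricity grid in which the owners of storage devices trade power and the output of renewable sources is uncertain.

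Price formation models are of two kinds. In the first, the price is a prescribed function of the demand, as in \cite{ABM}. In the second, it is an unknown that must make demand equal to supply. Gomes and Sa\'ude \cite{GS} studied a model of the second kind with a continuum of agents and a deterministic supply. Its version with finitely many agents was solved in \cite{Alharbi} by minimizing the total cost. Gomes, Gutierrez, and Ribeiro \cite{GGR} extended this approach to a random supply. Their main result, \cite[Theorem 1.1]{GGR}, underlies the numerical method of \cite{GGL} and is the subject of this paper.

Other methods apply to neighboring models. Fujii and Takahashi \cite{FT} obtained a finite-agent equilibrium from a coupled forward-backward system of stochastic differential equations (SDEs). Wang, Wu Fung, and Nurbekyan \cite{WFN} treated a continuum of agents and a deterministic supply by minimizing a functional of the price. In both works, the cost is quadratic in the trading rate, so neither contains the theorem of \cite{GGR}. We know of no earlier proof of that theorem other than the original one.

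We now recall the model. Fix $T>0$ and a filtered probability space $(\Omega,\Ff,\mathbb{F},\mathbb{P})$, and let $\Hh$ be the space of square-integrable, progressively measurable processes on $[0,T]$. Agent $i$, for $1\leq i\leq N$, starts with an amount $x_0^i\in\Rr$ of a commodity. Trading at the rate $v\in\Hh$ leads to the holdings and the cost
\begin{equation}\label{eq:cost}
X_t=x_0^i+\int_0^t v_r\,dr,\qquad
J_i[v]=\Ee\left[\int_0^T L(X_t,v_t)\,dt+\Psi(X_T)\right].
\end{equation}
At the price $\varpi\in\Hh$, the agent also pays $\langle\varpi,v\rangle=\Ee\int_0^T\varpi_tv_t\,dt$.

\begin{problem}\label{prob:price}
Given a supply $Q\in\Hh$, find a price $\varpi\in\Hh$ and controls $v^1,\dots,v^N\in\Hh$ such that each $v^i$ minimizes $J_i+\langle\varpi,\cdot\rangle$ over $\Hh$ and the market clears:
\begin{equation}\label{eq:balance}
\frac1N\sum_{i=1}^N v^i=Q.
\end{equation}
\end{problem}

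In \cite{GGR}, the filtration is Brownian and $Q$ solves an SDE. We need neither restriction. The assumptions in the following statement are given in Section \ref{sec:assumptions}.

\begin{theorem}\label{thm:main}
Let $Q\in\Hh$. Under Assumptions \ref{hyp:convex} and \ref{hyp:growth}, Problem \ref{prob:price} has a solution, and all its solutions have the same price. If Assumption \ref{hyp:strict} also holds, then the controls are unique as well.
\end{theorem}

This statement contains \cite[Theorem 1.1]{GGR}; see Remark \ref{rem:compare}.

Like \cite{Alharbi,GGR}, we minimize the total cost subject to \eqref{eq:balance}. In \cite{GGR}, the minimizer is found through a semicontinuity estimate, weak compactness, and Mazur's theorem (Propositions 3.1 and 4.1 there). To extract the price, the authors derive an Euler--Lagrange equation, solve a backward SDE for each agent, apply It\^o's product rule, and compute an orthogonal complement (Proposition 3.3, Lemma 4.2, and Proposition 4.3). A second use of It\^o's rule leads back to the individual problems.

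We replace this chain by one tangent inequality for $J_i$, namely \eqref{eq:tangent}, which we prove before minimizing anything. It gives the semicontinuity of the cost, the price, the optimality of each control, and the uniqueness of the price. The backward SDEs in \cite{GGR} serve to produce an adapted price. Here, the price is a gradient taken in $\Hh$, so it is adapted by construction, and we never have to compute it.

The ingredients are classical, and our contribution is to show that they suffice. Obtaining an equilibrium from a planner's optimum is a standard method in welfare economics; see \cite{Negishi} and \cite[Chapter 10]{MWG}. For finitely many assets, the price appears as a common gradient or supergradient in \cite{AZ} and \cite[Section 2]{Pennanen}. Tangent inequalities and first-order conditions for convex functionals are treated in \cite[Chapters I and II]{ET}. Bank, Soner, and Vo\ss{} \cite[Section 5]{BSV} used such conditions in the space of trading rates for a single agent with quadratic costs. The least-norm argument in Proposition \ref{prop:planner} is the standard proof that nested, non-empty, bounded, closed, convex subsets of a Hilbert space have a common point.

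Section \ref{sec:assumptions} states the assumptions. Section \ref{sec:single} establishes the tangent inequality, and Section \ref{sec:N} proves Theorem \ref{thm:main}. Section \ref{sec:LQ}, which the proof does not use, computes the price in the linear-quadratic case.

\section{Assumptions and notation}\label{sec:assumptions}

The first two assumptions give the existence of a solution and the uniqueness of the price.

\begin{hyp}\label{hyp:convex}
The functions $L\in C^1(\Rr^2)$ and $\Psi\in C^1(\Rr)$ are convex and non-negative.
\end{hyp}

\begin{hyp}\label{hyp:growth}
There are $\alpha,C>0$ and $\beta\geq0$ such that, for all $x,v\in\Rr$,
\[
\alpha v^2-\beta\leq L(x,v)\leq C(1+x^2+v^2),\qquad \Psi(x)\leq C(1+x^2).
\]
\end{hyp}

The third is needed only for the uniqueness of the controls.

\begin{hyp}\label{hyp:strict}
For all $x,y,v,w\in\Rr$ with $v\neq w$,
\[
L\left(\tfrac{x+y}{2},\tfrac{v+w}{2}\right)<\tfrac12L(x,v)+\tfrac12L(y,w).
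\]
\end{hyp}

\begin{remark}\label{rem:compare}
For existence, \cite{GGR} uses its Assumptions 1--5. These consist of our Assumptions \ref{hyp:convex} and \ref{hyp:growth}, the stronger bound $L(x,v)\leq\tilde\beta(1+v^2)$, and linear growth bounds on $L_x$, $L_v$, and $\Psi'$. For uniqueness, it adds Assumption 6: for some $\theta>0$ and all $x$, the function $v\mapsto L(x,v)-\frac\theta2v^2$ is convex.

Together, those six assumptions imply Assumption \ref{hyp:strict}. Indeed, the stronger bound makes the convex function $x\mapsto L(x,v)$ bounded on $\Rr$, hence constant. Thus, $L(x,v)=L(0,v)$, and $L(0,\cdot)$ is strictly convex by Assumption 6.
\end{remark}

Processes that agree $dt\otimes\mathbb{P}$-almost everywhere are identified, and uniqueness is meant in this sense. If desired, \eqref{eq:balance} can be made to hold at every $(t,\omega)$ by taking $NQ-\sum_{i<N}v^i$ as the representative of $v^N$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\Hh$. For $\bv=(v^1,\dots,v^N)\in\Hh^N$, we set $\|\bv\|^2=\sum_i\|v^i\|^2$. The only property of $\Hh$ used in the proof is that it is a closed subspace of $L^2([0,T]\times\Omega)$.

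We rely on two facts about a real Hilbert space. By the \emph{projection theorem}, a non-empty closed convex set $S$ has a point $a$ of least norm, and $\langle a,b-a\rangle\geq0$ for all $b\in S$. Equivalently,
\begin{equation}\label{eq:projection}
\|b-a\|^2\leq\|b\|^2-\|a\|^2\quad\text{for all }b\in S.
\end{equation}
By the \emph{Riesz theorem}, every bounded linear functional has the form $\langle g,\cdot\rangle$ for a unique vector $g$.

\section{The optimization problem for a representative agent}\label{sec:single}

In this section, we show that every control is optimal at exactly one price. Suppose that Assumptions \ref{hyp:convex} and \ref{hyp:growth} hold. Since $X$ is affine in $v$, the functional $J_i$ is convex; it is also non-negative. By the Cauchy--Schwarz inequality, $X_t^2\leq2(x_0^i)^2+2T\int_0^Tv_r^2\,dr$. Hence, for some constant $K$,
\begin{equation}\label{eq:bounds}
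\alpha\|v\|^2-\beta T\leq J_i[v]\leq K(1+\|v\|^2)\quad\text{for all }v\in\Hh.
\end{equation}

\begin{proposition}\label{prop:tangent}
Under Assumptions \ref{hyp:convex} and \ref{hyp:growth}, for each $i$ and each $v\in\Hh$, there is $g_i(v)\in\Hh$ such that
\begin{equation}\label{eq:tangent}
\frac{d}{ds}J_i[v+sh]\Big|_{s=0}=\langle g_i(v),h\rangle\leq J_i[v+h]-J_i[v]\quad\text{for all }h\in\Hh.
\end{equation}
Consequently, $v$ minimizes $J_i+\langle\varpi,\cdot\rangle$ if and only if $\varpi=-g_i(v)$.
\end{proposition}

\begin{proof}
Let $X$ be given by \eqref{eq:cost}, and let $Y_t=\int_0^th_r\,dr$. For fixed $(t,\omega)$, the function
\[
f(s)=L(X_t+sY_t,\,v_t+sh_t)+\tfrac1T\Psi(X_T+sY_T)
\]
is non-negative, convex, and $C^1$, and $J_i[v+sh]=\Ee\int_0^Tf(s)\,dt$. By convexity,
\[
f(0)-f(-1)\leq\frac{f(s)-f(0)}{s}\leq f(1)-f(0)\quad\text{for }0<|s|\leq1.
\]
Both bounds are integrable by \eqref{eq:bounds}. Dominated convergence therefore gives
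\[
\lambda(h):=\frac{d}{ds}J_i[v+sh]\Big|_{s=0}=\Ee\int_0^Tf'(0)\,dt\leq J_i[v+h]-J_i[v].
\]
The functional $\lambda$ is linear, because $f'(0)$ is linear in $h$ by the chain rule. It is bounded, because for $\|h\|\leq1$,
\[
\pm\lambda(h)=\lambda(\pm h)\leq J_i[v\pm h]\leq K\big(1+(\|v\|+1)^2\big).
\]
The Riesz theorem now provides $g_i(v)$ satisfying \eqref{eq:tangent}.

If $v$ minimizes $J_i+\langle\varpi,\cdot\rangle$, the equality in \eqref{eq:tangent} gives $\langle g_i(v)+\varpi,h\rangle=0$ for all $h$, so $\varpi=-g_i(v)$. Conversely, the inequality in \eqref{eq:tangent} says that $v$ minimizes $J_i-\langle g_i(v),\cdot\rangle$.
\end{proof}

\section{The $N$-agent problem}\label{sec:N}

By Proposition \ref{prop:tangent}, we must divide the supply so that the marginal costs $g_i(v^i)$ coincide. To do so, we minimize the total cost.

\begin{problem}\label{prob:planner}
Minimize $I[\bv]=\sum_{i=1}^NJ_i[v^i]$ over the set $\Cc$ of all $\bv\in\Hh^N$ that satisfy \eqref{eq:balance}.
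\end{problem}

\begin{proposition}\label{prop:planner}
Under Assumptions \ref{hyp:convex} and \ref{hyp:growth}, Problem \ref{prob:planner} has a solution.
\end{proposition}

\begin{proof}
The set $\Cc$ is closed and convex, and it contains $(Q,\dots,Q)$. Thus, $m=\inf_{\Cc}I$ is finite. The sets
\[
\Cc_n=\{\bv\in\Cc:\ I[\bv]\leq m+1/n\},\qquad n\geq1,
\]
are non-empty, convex, and decreasing, and they are bounded by \eqref{eq:bounds}. They are also closed: \eqref{eq:tangent} gives $J_i[v+h]\geq J_i[v]-\|g_i(v)\|\,\|h\|$, so each $J_i$ is lower semicontinuous.

Let $\bv_n$ be the point of least norm in $\Cc_n$. For $k\geq n$, we have $\bv_k\in\Cc_n$, and \eqref{eq:projection} yields
\[
\|\bv_k-\bv_n\|^2\leq\|\bv_k\|^2-\|\bv_n\|^2.
\]
Hence, the bounded sequence $\|\bv_n\|^2$ is non-decreasing, so it converges, and $(\bv_n)$ is a Cauchy sequence. Its limit lies in every $\Cc_n$ and therefore solves Problem \ref{prob:planner}.
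\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $\bv_*$ solve Problem \ref{prob:planner}, and set $\varpi_*=-g_1(v_*^1)$.

\emph{Existence.} Let $i\neq1$ and $h\in\Hh$. Transferring $sh$ from agent $1$ to agent $i$ preserves \eqref{eq:balance}, so the function
\[
s\mapsto J_i[v_*^i+sh]+J_1[v_*^1-sh]
\]
is minimal at $s=0$. By \eqref{eq:tangent}, $\langle g_i(v_*^i)-g_1(v_*^1),h\rangle=0$. Since $h$ is arbitrary, $\varpi_*=-g_i(v_*^i)$ for every $i$. By Proposition \ref{prop:tangent}, $(\varpi_*,\bv_*)$ solves Problem \ref{prob:price}.

\emph{Uniqueness of the price.} Let $(\varpi,\bv)$ be any solution of Problem \ref{prob:price}. As $v^i$ is optimal at the price $\varpi$,
\[
d_i:=J_i[v_*^i]-J_i[v^i]+\langle\varpi,v_*^i-v^i\rangle\geq0.
\]
Both $\bv$ and $\bv_*$ satisfy \eqref{eq:balance}, so $\sum_id_i=I[\bv_*]-I[\bv]\leq0$. Thus, every $d_i$ vanishes; that is, $v_*^i$ is also optimal at the price $\varpi$. Proposition \ref{prop:tangent} gives $\varpi=-g_1(v_*^1)=\varpi_*$.

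\emph{Uniqueness of the controls.} We have just seen that $v^i$ and $v_*^i$ both minimize $J_i+\langle\varpi,\cdot\rangle$. If they differed on a set of positive measure, then Assumption \ref{hyp:strict} and the convexity of $L$ and $\Psi$ would give a strictly smaller value at $\frac12(v^i+v_*^i)$. Hence, $\bv=\bv_*$.
\end{proof}

\begin{remark}
Without Assumption \ref{hyp:strict}, the controls need not be unique. Take $N=2$, $Q=0$, $\Psi=0$, and $L(x,v)=\max\{|v|-1,0\}^2$. Then $\varpi=0$ and $(v^1,v^2)=(a,-a)$ solve Problem \ref{prob:price} for every constant $a\in[-1,1]$.
\end{remark}

\section{The linear-quadratic model}\label{sec:LQ}

Although the proof needs no formula for $g_i$, one is easy to obtain. Suppose that $\mathbb{F}=(\Ff_t)$ is complete and right-continuous, and that Assumptions \ref{hyp:convex} and \ref{hyp:growth} hold. The gradients of $L$ and $\Psi$ then grow at most linearly. Indeed, if $\phi$ is either function and $\rho=1+|z|$, convexity gives
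\[
\rho\,|\nabla\phi(z)|\leq\max_{|y|=\rho}\phi(z+y)\leq5C\rho^2.
\]
We may therefore apply Fubini's theorem and the tower property to $\Ee\int_0^Tf'(0)\,dt$ in the proof of Proposition \ref{prop:tangent}. The result is
\begin{equation}\label{eq:gradient}
g_i(v)_t=L_v(X_t,v_t)+\Ee\left[\int_t^TL_x(X_r,v_r)\,dr+\Psi'(X_T)\,\Big|\,\Ff_t\right],
\end{equation}
where we take the right-continuous version of the last term. For a Brownian filtration and $v=v_*^i$, that term is the adjoint process $P^i$ of \cite[Proposition 4.3]{GGR}, so we recover the formula for the multiplier given there.

Now consider the costs of \cite[Section 5]{GGR},
\[
L(x,v)=\frac\eta2(x-\kappa)^2+\frac c2v^2,\qquad\Psi(x)=\frac\gamma2(x-\zeta)^2,
\]
with $c>0$, $\eta,\gamma\geq0$, and $\kappa,\zeta\in\Rr$. For $\eta>0$, they violate the bound $L\leq\tilde\beta(1+v^2)$ in Remark \ref{rem:compare}. They do satisfy Assumptions \ref{hyp:convex}--\ref{hyp:strict}, so Theorem \ref{thm:main} gives a unique equilibrium. By \eqref{eq:balance}, the mean holding is $\overline X_t=\frac1N\sum_ix_0^i+\int_0^tQ_r\,dr$. Averaging the identities $\varpi=-g_i(v_*^i)$ over $i$ and using \eqref{eq:gradient}, we obtain
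\[
\varpi_t=-cQ_t-\Ee\left[\eta\int_t^T(\overline X_r-\kappa)\,dr+\gamma(\overline X_T-\zeta)\,\Big|\,\Ff_t\right].
\]
This is the integrated form of the averaged system in \cite[Section 5.1]{GGR}. For a deterministic supply, it reduces to the price formula of \cite{GS}.

\section{Conclusions and further directions}

Existence and uniqueness in the finite-agent model follow from the quadratic bounds \eqref{eq:bounds}, the tangent inequality \eqref{eq:tangent}, and, for the controls, strict convexity. The structure of the noise plays no role. The proof also applies unchanged when each agent has its own costs $L_i$ and $\Psi_i$.

The transfer argument does require all agents to choose their controls in the same space, and thus to share the same information. The cancellation of the payments requires the price to enter the costs only through $\langle\varpi,v\rangle$. Models with private information, or with the price-dependent running costs of \cite{FT}, would need further arguments.

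\end{document}
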